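\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
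\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal weights for mixed spectral Barron regularity]{Optimal Weights for the Mixed Spectral Barron Regularity of Coulombic Many-Electron Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B65, 35J10; Secondary 35Q40, 42B35, 81V55}
\keywords{Coulomb Hamiltonian, momentum-space wave function, spectral Barron space, Fourier--Lebesgue space, mixed regularity, Pauli principle}

\begin{document}

\begin{abstract}
We determine all mixed weights $w$ for which the eigenfunctions of molecular Coulomb Hamiltonians satisfy $w\widehat\psi\in L^1(\R^{3N})$. A mixed weight is any doubling function of the sizes of the electron momenta. The criterion is the convergence of explicit series indexed by the partitions of the electrons into singletons and pairs. It is necessary and sufficient for each electron number and each spin configuration, and a single ground state is extremal for all weights. The same holds in $L^p$ for $1\leq p\leq2$, and for $2<p\leq\infty$ if $\psi\in L^{p'}$. The result contains the mixed spectral Barron theorems of Ming and Yu, settles their endpoint, and admits weights that exceed theirs by a power. It follows from a pointwise bound for $\widehat\psi$ by products of negative powers of cluster momenta, in which the Pauli principle improves the exponent for clusters of every size.
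\end{abstract}

\maketitle

\section{Introduction}

Consider a molecule with $N\geq1$ electrons and $L\geq1$ fixed nuclei, of charges $Z_\nu>0$, located at distinct points $R_\nu\in\R^3$. Its electronic Hamiltonian
\begin{equation}\label{eq:H}
H=-\frac12\Delta+V,\qquad
V(x)=-\sum_{i=1}^N\sum_{\nu=1}^L\frac{Z_\nu}{\abs{x_i-R_\nu}}+\sum_{i<j}\frac1{\abs{x_i-x_j}},
\end{equation}
is self-adjoint on $H^2(\R^{3N})$. A collision of two particles produces a cusp in an eigenfunction \cite{Kato1957}, and a cusp produces a slowly decaying tail in momentum space. Mixed regularity describes how these tails combine when several electrons are fast at once.

In Sobolev spaces this subject goes back to Yserentant \cite{Yserentant2004}. Kreusler and Yserentant \cite{KY2012} found the threshold $3/4$ for product regularity in the absence of symmetry. Meng \cite{Meng2023} raised it to $5/4$ for electrons of equal spin.

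For Fourier $L^1$ norms, Yserentant \cite{Yserentant2025} proved that $\jb\xi^s\widehat\psi\in L^1$ for $s<1$. One further order is gained after division by a Jastrow factor \cite{Ehrlacher2026,MingYuJastrow}. The work closest to ours is that of Ming and Yu \cite[Theorems~2.2 and~2.3]{MingYu}. For $\psi$ antisymmetric in the electrons of a set $I$, they proved
\begin{equation}\label{eq:MY}
\jb\xi^s\prod_{i\in I}\jb{\xi_i}^\alpha\prod_{j\notin I}\jb{\xi_j}^\beta\,\widehat\psi\in L^1(\R^{3N})
\end{equation}
in an explicit range of exponents, which is $s+\alpha+\beta<1$ for two spin blocks. Their examples with $N\leq3$ and $\abs I=1$ show that the range cannot be enlarged for all $N$ and $I$ at once. These results concern power weights and open ranges of exponents. We show that power weights capture only part of the mixed regularity, and we identify all of it.

The paper makes three contributions.
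\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item We give a necessary and sufficient condition on a mixed weight $w$ for Coulombic eigenfunctions to satisfy $w\widehat\psi\in L^p$. It covers every $N$, every spin configuration and every $1\leq p\leq\infty$.
\item We bound $\widehat\psi$ by an explicit function of the cluster momenta, with no loss of a small power or a logarithm.
\item For each $N$ and each spin configuration we construct a molecule whose ground state attains the bound in (i), up to a constant, for all $w$ and $p$.
\end{enumerate}

Several ingredients have predecessors. The iteration of the equation above a fixed frequency is taken from \cite{Yserentant2025}. Power counting along nested subspaces and the ordering of interactions by scale come from perturbative field theory \cite{Weinberg1960,Hepp1966}. High-order vanishing of fermionic wave functions at multiple collisions was studied in \cite{HHS1994}. Our lower bound extends the localized cusp argument of \cite[Lemma~6.1]{MingYu} to simultaneous collisions; for the momentum tail of a single collision see also \cite{HJY2018}.

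Section~\ref{sec:setting} states the results. Section~\ref{sec:operators} proves multiscale estimates for one Coulomb interaction, and Section~\ref{sec:expansion} iterates them. The upper bounds are completed in Section~\ref{sec:eigenfunction} and the lower bound is proved in Section~\ref{sec:sharpness}. Section~\ref{sec:conclusion} records what remains open, and Appendix~\ref{app:weights} evaluates the criterion for specific weights.

\section{Setting and main results}\label{sec:setting}

The Fourier transform is unitary, and $\jb z=(1+\abs z^2)^{1/2}$. Fix a partition $\cI$ of $\{1,\dots,N\}$ into \emph{blocks}. Let $\Gamma$ be the group of permutations preserving each block, acting on $X=(\R^3)^N$. An \emph{$\cI$-eigenfunction} is a nonzero $\psi\in H^1(X)$ with
\[
H\psi=E\psi\quad\text{for some }E\in\R,\qquad \psi(\pi x)=\sgn(\pi)\psi(x)\quad(\pi\in\Gamma).
\]
Hardy's inequality gives $V\psi\in L^2$, so $\psi\in H^2$. A fixed-spin component of a fermionic eigenfunction is an $\cI$-eigenfunction for the partition into spin blocks. Antisymmetry in a single set $I$ corresponds to the partition into $I$ and singletons.

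For $A\subseteq\{1,\dots,N\}$ define the \emph{Pauli degree}
\[
d(A)=\min\Bigl\{\sum_{i\in A}\abs{\gamma_i}\Bigm|\gamma_i\in\mathbb N_0^3,\ \gamma_i\neq\gamma_j\text{ if $i\neq j$ lie in the same block}\Bigr\}.
\]
A pair inside one block has degree $1$. Other pairs and singletons have degree $0$.

\begin{definition}[Mixed weight]
A measurable function $w\colon X\to(0,\infty)$ is a \emph{mixed weight} if there is a constant $C_w$ such that
\[
w(\xi')\leq C_ww(\xi)\quad\text{whenever}\quad\tfrac12\jb{\xi_i}\leq\jb{\xi_i'}\leq2\jb{\xi_i}\text{ for all }i.
\]
\end{definition}

Iterating this condition gives
\begin{equation}\label{eq:moderate}
w(\xi+\zeta)\leq C\jb\zeta^Cw(\xi).
\end{equation}
For $\bn\in\mathbb N_0^N$, set
\[
S_\bn=\{\xi\mid2^{n_i}\leq\jb{\xi_i}<2^{n_i+1}\text{ for all }i\},\qquad w_\bn=\sup_{S_\bn}w.
\]
A \emph{pairing} is a partition $\cP$ of $\{1,\dots,N\}$ into parts of size one or two. Let $\cN_\cP$ be the set of $\bn$ that take a constant value $n_B$ on each part $B\in\cP$. For $1\leq p\leq\infty$ with conjugate exponent $p'$, put $\kappa=4-3/p$, $p_*=\min\{2,p'\}$, and
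\begin{equation}\label{eq:criterion}
[w]_p=\sum_{\cP}\Bigl\lVert\Bigl(w_\bn\prod_{B\in\cP}2^{-(\kappa+d(B))n_B}\Bigr)_{\bn\in\cN_\cP}\Bigr\rVert_{\ell^p}.
\end{equation}
We call $w$ \emph{$p$-admissible} if $w\widehat\psi\in L^p$ for every $\cI$-eigenfunction $\psi\in L^{p_*}$ of every Hamiltonian \eqref{eq:H}. Here $N$ and $\cI$ are fixed, and only the nuclei vary.

\begin{theorem}[Characterization of admissible weights]\label{thm:main}
Let $1\leq p\leq\infty$. A mixed weight $w$ is $p$-admissible if and only if $[w]_p<\infty$. Moreover, every $\cI$-eigenfunction satisfies
\begin{equation}\label{eq:main}
\norm[L^p]{w\widehat\psi}\leq C\,[w]_p\,\norm[L^{p_*}]{\psi},
\end{equation}
where $C$ depends only on $H$, $E$ and $C_w$.
\end{theorem}

For $p\leq2$ one has $p_*=2$, so the theorem applies to every eigenfunction. For $p>2$ it applies in particular to all isolated eigenvalues of finite multiplicity, whose eigenfunctions decay exponentially \cite{CombesThomas1973}. In \eqref{eq:criterion}, a singleton stands for an electron that receives its momentum from a nucleus. A pair stands for two electrons with opposite momenta.

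Our first application is to the Barron case $p=1$. For $1\leq k\leq\max_{I\in\cI}\abs I$, take the $k$th largest of the numbers $\jb{\xi_i}$, $i\in I$, in each block $I$ with $\abs I\geq k$. Let $\tau_k(\xi)$ be the maximum of these values over the blocks.

\begin{corollary}[Ordered product moments]\label{cor:ordered}
Let $f\colon[1,\infty)\to[1,\infty)$ be nondecreasing with $f(2t)\leq Cf(t)$. Then
\[
\prod_kf(\tau_k)\ \text{is $1$-admissible}\quad\Longleftrightarrow\quad\int_1^\infty\frac{f(t)}{t^2}\dd t<\infty.
\]
At the endpoint $f(t)=t$, every $\cI$-eigenfunction satisfies
\begin{equation}\label{eq:endpoint}
\sup_\bn\int_{S_\bn}\prod_k\tau_k(\xi)\,\abs{\widehat\psi(\xi)}\dd\xi\leq C\norm[L^2]\psi.
\end{equation}
\end{corollary}

For example, $f$ may grow like $t/(\log t)^{1+\varepsilon}$. Even for $f(t)=t^\alpha$ the corollary improves \cite[Corollary~2.4]{MingYu}, because a maximum of products over the blocks is replaced by a product of maxima. Take two blocks of two electrons, with momenta of sizes $(R^2,1)$ and $(R,R)$. Every admissible weight in \eqref{eq:MY} is $o(R^2)$ there, whereas $\prod_k\tau_k^\alpha\asymp R^{3\alpha}$ and any $\alpha<1$ is allowed.

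\subsection{Mixed Fourier--Lebesgue regularity}

For power weights the criterion reduces to conditions on singletons and pairs.

\begin{corollary}[Exact range for power weights]\label{cor:power}
Let $s,a_1,\dots,a_N\geq0$ and $1\leq p<\infty$. The weight $\jb\xi^s\prod_i\jb{\xi_i}^{a_i}$ is $p$-admissible if and only if
\[
\begin{cases}
s+a_i<4-3/p&\text{for all }i,\\
s+a_i+a_j<4-3/p&\text{for $i,j$ in different blocks},\\
s+a_i+a_j<5-3/p&\text{for $i\neq j$ in the same block}.
\end{cases}
\]
For $p=\infty$ the same holds with non-strict inequalities. For a block $I$ and $w=\prod_{i\in I}\jb{\xi_i}^\alpha$, one has $[w]_1\asymp(1-\alpha)^{-\abs I}$ uniformly in $0\leq\alpha<1$.
\end{corollary}

For $p=1$ this contains \cite[Theorems~2.2 and~2.3]{MingYu} and shows that their ranges are sharp for each fixed $N$ and each fixed symmetry. For $p=2$ and $s=1$ it contains the thresholds $3/4$ and $5/4$ of \cite{KY2012,Meng2023}. For $1<p<2$ it replaces the interpolated range of \cite[Corollary~2.6]{MingYu} by the exact one.

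\subsection{The momentum-space majorant}

Write $V=\sum_{e\in\cE}c_e\abs{r_e}^{-1}$, where $r_e$ runs through the collision variables $x_i-R_\nu$ and $x_i-x_j$. Set $X_e=\{r_e=0\}$. A \emph{flat} is a nonempty intersection of sets $X_e$; the space $X$ itself is a flat.

A flat $Y$ divides the electrons into \emph{clusters}, with $i$ and $j$ in one cluster if $x_i=x_j$ on $Y$. A cluster is \emph{free} unless it sits at a nucleus on $Y$. The rank $\rk Y$ is one third of the codimension of $Y$, that is, $N$ minus the number of free clusters. Let $P_Y$ be the orthogonal projection onto the linear space parallel to $Y$, so that
\[
\abs{P_Y\xi}^2=\sum_{A\text{ free}}\frac1{\abs A}\Bigl|\sum_{i\in A}\xi_i\Bigr|^2 .
\]
Let $d(Y)$ be the sum of $d(A)$ over all clusters, and let $\Gamma_Y\subseteq\Gamma$ be the subgroup preserving each cluster. If $Y'\subseteq Y$ are flats, then $d(Y')\geq d(Y)$, $\abs{P_{Y'}\xi}\leq\abs{P_Y\xi}$, and $\Gamma_Y$ fixes $Y'$ pointwise.

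A \emph{flag} is a chain of flats $X=F_0\supset F_1\supset\dots\supset F_N$ with $\rk F_l=l$. The set $Y\cap X_e$ is either $Y$, or empty, or a flat of rank $\rk Y+1$. Every chain of flats is part of a flag. Define
\begin{equation}\label{eq:M}
M(\xi)=\sum_{\text{flags}}\ \prod_{l=1}^N\jb{P_{F_{l-1}}\xi}^{-4-d(F_l)+d(F_{l-1})}.
\end{equation}

\begin{theorem}[Momentum-space bound]\label{thm:majorant}
For every $\cI$-eigenfunction, every $\xi\in X$ and every $1\leq p\leq\infty$,
\[
\norm[L^p(\{\abs{\zeta-\xi}<1\})]{\widehat\psi}\leq CM(\xi)\norm[L^{p_*}]\psi.
\]
In particular, $\abs{\widehat\psi(\xi)}\leq CM(\xi)\norm[L^1]\psi$. The estimate holds for arbitrary real coefficients $c_e$. The constant depends only on $N$, the points $R_\nu$, and an upper bound for $\abs E$ and the $\abs{c_e}$.
\end{theorem}

For singlet and triplet states of helium, $M$ is comparable to
\begin{gather*}
\jb\xi^{-4}\bigl(\jb{\xi_1}^{-4}+\jb{\xi_2}^{-4}+\jb{\xi_1+\xi_2}^{-4}\bigr),\\
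\jb\xi^{-4}\bigl(\jb{\xi_1}^{-5}+\jb{\xi_2}^{-5}\bigr)+\jb\xi^{-5}\jb{\xi_1+\xi_2}^{-4},
\end{gather*}
respectively. Put $d_*=d(\{1,\dots,N\})$. For an atom, $M(\xi)\asymp\jb\xi^{-4N-d_*}$ in the region where all partial sums of the $\xi_i$ are comparable in size to $\abs\xi$. With two spin states, $d_*$ is of order $N^{4/3}$.

\subsection{Sharpness of the main results}

The necessity in Theorem~\ref{thm:main} comes from a single eigenfunction.

\begin{theorem}[An extremal ground state]\label{thm:sharp}
For every $N$ and $\cI$ there is a Hamiltonian \eqref{eq:H} whose lowest eigenvalue on the $\Gamma$-antisymmetric functions is simple and isolated, and whose ground state $\psi_*\in L^1\cap L^2$ satisfies
\[
\norm[L^p]{w\widehat{\psi_*}}\geq c\,[w]_p
\]
for all $1\leq p\leq\infty$ and all mixed weights $w$. The constant $c>0$ depends only on $\psi_*$ and $C_w$.
\end{theorem}

If $\cI$ is a partition into spin blocks, multiply $\psi_*$ by the corresponding spin basis vector and antisymmetrize. The result is a fermionic eigenfunction with a fixed-spin component proportional to $\psi_*$. Thus the criterion is also necessary within the class of physical states.

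\section{Multiscale Coulomb operators}\label{sec:operators}

We shall test $\psi$ against a wave packet and use the equation repeatedly to lower the frequency of the packet. An interaction at frequency $2^k$ confines the test function to within distance $2^{-k}$ of a collision set. This section introduces weights that record this confinement. It then estimates the two operations involved: applying one interaction, and lowering the frequency.

Throughout Sections~\ref{sec:operators} and~\ref{sec:expansion}, constants have the dependence stated in Theorem~\ref{thm:majorant}. For a flat $Y$ and for the empty set, define
\[
\delta(Y)=3\rk Y+d(Y),\qquad\delta(\varnothing)=7N+2d_*.
\]
Put $K=\delta(\varnothing)+4N$ and $K_1=K+3N+1$.

\subsection{Weights and single interactions}

A \emph{profile} is a sequence $\bY=(Y_k)_{k\geq1}$ of flats or empty sets with $Y_k\subseteq Y_{k+1}$. The level $k$ is \emph{bad} at $x$ if $\dist(x,Y_k)>2^{-k}$, and \emph{good} otherwise. A level with $Y_k=\varnothing$ is always bad. Let $b_j(x)$ be the number of bad levels $k\leq j$. Fix $x^0\in X$ and set
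\[
\rho(x)=\sum_{\pi\in\Gamma}\jb{x-\pi x^0}^{-3N-1},\qquad\omega_j^\bY(x)=2^{-Kb_j(x)}\rho(x).
\]
No constant will depend on $x^0$. For $e\in\cE$ and $m\geq0$, let $\bY[e,m]$ be the profile obtained by replacing $Y_k$ with $Y_k\cap X_e$ for $k\leq m$. Thus $\bY[e,0]=\bY$.

\begin{lemma}[Properties of the weights]\label{lem:weights}
For $0\leq m\leq j$,
\begin{align}
\omega_j^\bY(x')&\leq C\jb{2^j(x-x')}^{K_1}\omega_j^\bY(x),\label{eq:temperate}\\
\jb{2^mr_e(x)}^{-K}\omega_j^\bY(x)&\leq C\omega_j^{\bY[e,m]}(x).\label{eq:addedge}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $k\leq j$ is bad at $x$ and good at $x'$. Then either $\abs{x-x'}>2^{-k}$ or $2^{-k}<\dist(x,Y_k)\leq2^{1-k}$. The first case occurs for at most $1+\log_2\jb{2^j(x-x')}$ levels, and the second at most once for each flat. Together with Peetre's inequality for $\rho$, this proves \eqref{eq:temperate}.

Suppose next that $k\leq m$ is good at $x$ for $\bY$ and bad for $\bY[e,m]$. At most $1+\log_2\jb{2^mr_e(x)}$ such levels have $\abs{r_e(x)}>2^{-k}$. For the others, $x$ lies within $2^{-k}$ of both affine spaces $Y_k$ and $X_e$. If these spaces meet, then $2^{-k}<\dist(x,Y_k\cap X_e)\leq C2^{-k}$. If they do not, then $0<\dist(Y_k,X_e)\leq2^{1-k}$. There are finitely many flats, so each case occurs for boundedly many $k$. This proves \eqref{eq:addedge}.
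\end{proof}

Let $\theta$ be a smooth radial function equal to $1$ for $\abs\zeta\leq1$ and to $0$ for $\abs\zeta\geq2$, in dimension $3$ or $3N$. Write $\theta_j=\theta(2^{-j}\cdot)$ and $D=-i\nabla$. In dimension $n\geq3$, summation over dyadic annuli shows that the convolution kernel of $\abs D^{-2}(1-\theta(D))$ is bounded by
\begin{equation}\label{eq:kernel}
C_a\abs x^{2-n}\jb x^{-a}\qquad\text{for every }a>0.
\end{equation}
On $\R^3$ put $v_m=(1-\theta_m(D))\abs{\,\cdot\,}^{-1}$. For $j\geq1$ we have
\[
V-E=\sum_{e\in\cE}\sum_{m=0}^jU^j_{e,m},\qquad
U^j_{e,m}=\begin{cases}
c_e\bigl(\abs{r_e}^{-1}-v_0(r_e)\bigr)-E/\abs\cE,&m=0,\\
c_e(v_{m-1}-v_m)(r_e),&0<m<j,\\
c_ev_{j-1}(r_e),&m=j.
\end{cases}
\]
For $m<j$, the function $U^j_{e,m}$ is bounded and its Fourier transform is supported in $\abs\zeta\leq2^{m+2}$. The function $(v_{m-1}-v_m)(r)$ is $2^m$ times a fixed Schwartz function of $2^mr$. Using \eqref{eq:kernel} for $m=j$, we obtain
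\begin{equation}\label{eq:U}
\abs{U^j_{e,0}}\leq C,\qquad
\abs{U^j_{e,m}}\leq C2^m\bigl(1+\abs{2^jr_e}^{-1}\bigr)\jb{2^mr_e}^{-K}\quad(1\leq m\leq j).
\end{equation}

\begin{proposition}[One interaction]\label{prop:interaction}
Let $j\geq1$, $0\leq m\leq j$, and $\abs\phi\leq\omega_j^\bY$. If $T$ is either $\theta_j(D)$ or $2^{2j}\abs D^{-2}(1-\theta_{j-1}(D))$, then
\[
\abs{T(U^j_{e,m}\phi)}\leq C2^m\omega_j^{\bY[e,m]}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:U} and \eqref{eq:addedge},
\[
\abs{U^j_{e,m}\phi}\leq C2^m\bigl(1+\abs{2^jr_e}^{-1}\bigr)\omega_j^{\bY[e,m]}.
\]
The kernel of $T$ is $2^{3Nj}G(2^jx)$, where $G$ obeys \eqref{eq:kernel} with $n=3N$. In view of \eqref{eq:temperate}, it remains to bound
\[
\int2^{3Nj}\abs{2^j(x-x')}^{2-3N}\jb{2^j(x-x')}^{-3}\bigl(1+\abs{2^jr_e(x')}^{-1}\bigr)\dd x'.
\]
The integral of $\abs{r_e}^{-1}$ over any ball of radius $R$ is at most $CR^{3N-1}$. Hence the annulus $\abs{2^j(x-x')}\asymp2^l$ contributes at most $C(2^{2l}+2^l)\jb{2^l}^{-3}$. This is summable over $l\in\mathbb Z$.
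\end{proof}

\subsection{The antisymmetric gain}

Averaging a confined function over a larger scale gains a volume factor. After antisymmetrization it also gains the Pauli degree, at all intermediate scales simultaneously. For a flat $Y$, let
\[
\mathcal A_Y\phi(x)=\frac1{\abs{\Gamma_Y}}\sum_{\pi\in\Gamma_Y}\sgn(\pi)\phi(\pi^{-1}x).
\]

\begin{proposition}[Lowering the frequency]\label{prop:descent}
Let $0\leq j'<j$, $\abs\phi\leq\omega_j^\bY$, and $a\in C_c^\infty(X)$. Let $Y$ be the smallest nonempty set among $Y_{j'+1},\dots,Y_j,X$. Then
\[
\abs{a(2^{-j'}D)\mathcal A_Y\phi}\leq C_a\,2^{-\sum_{j'<k\leq j}\delta(Y_k)}\,\omega_{j'}^\bY.
\]
\end{proposition}

\begin{proof}
Put $\lambda=2^{j'}$, fix $x$, and let $\check a$ be the convolution kernel of $a(D)$. The quantity to be estimated is $\int f(x')\phi(x')\dd x'$, where
\[
f(x')=\frac{\lambda^{3N}}{\abs{\Gamma_Y}}\sum_{\pi\in\Gamma_Y}\sgn(\pi)\,\check a\bigl(\lambda(x-\pi x')\bigr).
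\]
The function $f$ is entire and antisymmetric under $\Gamma_Y$. For real $x'$ and complex $z$ with $\abs z\leq2N/\lambda$, the Paley--Wiener estimate gives
\begin{equation}\label{eq:PW}
\abs{f(x'+z)}\leq C\Theta(x'),\qquad
\Theta(x')=\sum_{\pi\in\Gamma_Y}\lambda^{3N}\jb{\lambda(\pi x-x')}^{-K_1-3N-1}.
\end{equation}
In this proof only the levels $j'<k\leq j$ are considered, and $b(x')$ is the number of them that are bad at $x'$.

\emph{Step 1. Vanishing.} Let $F\supseteq Y$ be a flat and $y\in F$. Expand $f$ in the monomials $\prod_i(x_i'-y_i)^{\gamma_i}$. Since $\Gamma_F\subseteq\Gamma_Y$ fixes $y$, a coefficient vanishes whenever $\gamma_i=\gamma_{i'}$ for two electrons in the same block and the same cluster of $F$. Hence all derivatives of $f$ of order less than $d(F)$ vanish on $F$. We claim that
\begin{equation}\label{eq:vanishing}
\abs{f(x')}\leq C\Theta(x')\,2^{-\sum_{k\text{ good at }x'}d(Y_k)}.
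\end{equation}

Let $F_1\supsetneq\dots\supsetneq F_r$ be the flats other than $X$ that occur at good levels. Let $k_l$ be the largest good level at which $F_l$ occurs, and put $k_{r+1}=j'$. Then $k_1>\dots>k_{r+1}$, and all good levels with $Y_k=F_l$ lie in $(k_{l+1},k_l]$. Let $y_l$ be the orthogonal projection of $x'$ onto $F_l$, put $y_0=x'$, and set $z_l=y_{l-1}-y_l$. Then $\abs{z_l}\leq\dist(x',F_l)\leq2^{-k_l}$. By \eqref{eq:PW}, the entire function
\[
f\Bigl(y_r+\sum_{l=1}^rt_lz_l\Bigr)=\sum_{\beta\in\mathbb N_0^r}f_\beta\,t^\beta
\]
is bounded by $C\Theta(x')$ on the polydisc $\abs{t_l}\leq2^{k_l-j'}$. For real $t$ with $t_1=\dots=t_l=0$, the argument of $f$ lies in $F_l$. Thus $f_\beta=0$ unless $s_l\coloneqq\beta_1+\dots+\beta_l\geq d(F_l)$ for every $l$. Since $\sum_l(k_l-j')\beta_l=\sum_l(k_l-k_{l+1})s_l$, Cauchy's inequalities give
\[
\abs{f(x')}\leq\sum_\beta\abs{f_\beta}\leq C\Theta(x')\prod_{l=1}^r\ \sum_{s\geq d(F_l)}2^{-(k_l-k_{l+1})s}.
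\]
Each geometric series is at most twice its first term, and \eqref{eq:vanishing} follows.

\emph{Step 2. Volume.} We claim that every ball $\mathcal B$ of radius $1/\lambda$ satisfies
\begin{equation}\label{eq:volume}
\lambda^{3N}\int_{\mathcal B}2^{-4Nb(x')}\dd x'\leq C\,2^{-3\sum_{Y_k\neq\varnothing}\rk Y_k}.
\end{equation}
Choose now a chain $X=F_0\supset\dots\supset F_r=Y$ with $\rk F_l=l$ that contains all nonempty $Y_k$. Take orthonormal affine coordinates $u_1,\dots,u_N\in\R^3$ with $F_l=\{u_1=\dots=u_l=0\}$. For $1\leq l\leq r$, let $k_l$ now be the largest level with $Y_k\subseteq F_l$. Then
\[
\sum_{Y_k\neq\varnothing}\rk Y_k\leq\sum_{l=1}^r(k_l-j').
\]
Let $\sigma_l(u_l)$ count the levels $k\leq k_l$ with $\abs{u_l}>2^{-k}$. These levels are bad, so $2^{-4Nb}\leq\prod_l2^{-4\sigma_l}$. Inside a three-dimensional ball of radius $1/\lambda$, the set $\{\sigma_l=\sigma\}$ has volume at most $C2^{-3(k_l-\sigma)}$ for $0\leq\sigma\leq k_l-j'$. The integral of $2^{-4\sigma_l}$ over such a ball is therefore at most $C2^{-3k_l}$. Fubini's theorem gives \eqref{eq:volume}.

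\emph{Step 3. Conclusion.} We have $\omega_j^\bY=2^{-Kb}\omega_{j'}^\bY$, where $K=\delta(\varnothing)+4N$ and $\delta(\varnothing)\geq d_*$. Hence \eqref{eq:vanishing} implies
\[
\abs{f\phi}\leq C\Theta\,\omega_{j'}^\bY\,2^{-4Nb}\,2^{-\sum_{Y_k\neq\varnothing}d(Y_k)-\sum_{Y_k=\varnothing}\delta(\varnothing)}.
\]
The sets $Y_1,\dots,Y_{j'}$ lie in $Y$, so $\omega_{j'}^\bY$ is invariant under $\Gamma_Y$. By \eqref{eq:temperate},
\[
\Theta(x')\omega_{j'}^\bY(x')\leq C\omega_{j'}^\bY(x)\sum_{\pi\in\Gamma_Y}\lambda^{3N}\jb{\lambda(\pi x-x')}^{-3N-1}.
\]
Cover $X$ by balls of radius $1/\lambda$ with bounded overlap and apply \eqref{eq:volume} to each ball. This completes the proof.
\end{proof}

\section{A wave-packet expansion for the Coulomb equation}\label{sec:expansion}

We now iterate the two propositions of Section~\ref{sec:operators}. We first construct the expansion, then bound the size and the Fourier support of each term, and finally sum the terms. Let $g\in\mathcal S(X)$ be the even function with $\widehat g=\theta$.

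\begin{theorem}[Wave-packet estimate]\label{thm:packet}
For every $\cI$-eigenfunction and all $x^0,\xi\in X$,
\begin{equation}\label{eq:packet}
\Bigl|\int\psi(x)g(x-x^0)e^{-i\xi\cdot x}\dd x\Bigr|\leq CM(\xi)\int\jb{x-x^0}^{-3N-1}\abs{\psi(x)}\dd x.
\end{equation}
\end{theorem}

Let $j_*\geq1$ be an integer, to be chosen independently of $\xi$ and $x^0$. For $\abs\xi<2^{j_*+1}$ the estimate is trivial. We therefore assume $2^{j_0}\leq\abs\xi<2^{j_0+1}$ with $j_0>j_*$.

A \emph{history} of length $n\geq0$ is a sequence $h=(e_t,m_t,j_t)_{t=1}^n$ such that
\[
e_t\in\cE,\qquad0\leq m_t\leq j_{t-1},\qquad j_*\leq j_t\leq j_{t-1},\qquad j_{t-1}>j_*.
\]
It is \emph{complete} if $j_n=j_*$, and \emph{open} otherwise. Its profile $\bY^h$ is given by
\[
Y_k^h=\bigcap\{X_{e_t}\mid m_t\geq k\},
\]
where an intersection over no sets equals $X$.

We attach a function $\phi_h$ to each history. For the empty history it is
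\[
-2\abs D^{-2}\bigl(g(x-x^0)e^{-i\xi\cdot x}\bigr).
\]
Let $h$ be open with $j=j_n$, and let $h'$ be obtained by appending $(e,m,j')$. Put $u=U^j_{e,m}\phi_h$, and let $Y$ be the smallest nonempty set among $Y^{h'}_{j'+1},\dots,Y^{h'}_j,X$. Define
\begin{equation}\label{eq:recursion}
\phi_{h'}=\begin{cases}
-2\abs D^{-2}(1-\theta_{j-1})(D)\,u,&j'=j,\\
-2\abs D^{-2}(\theta_{j'}-\theta_{j'-1})(D)\,\mathcal A_Yu,&j_*<j'<j,\\
\theta_{j_*}(D)\,\mathcal A_Yu,&j'=j_*.
\end{cases}
\end{equation}

\begin{lemma}[Size]\label{lem:size}
Let $\epsilon_h=2^{-2j_n}$ for open $h$ and $\epsilon_h=1$ for complete $h$. There is a constant $C_0$, independent of $j_*$, such that
\[
\abs{\phi_h}\leq C_0^{n+1}\epsilon_h\prod_{t=1}^n2^{m_t-2j_{t-1}}\cdot2^{-\sum_{k>j_n}\delta(Y_k^h)}\,\omega_{j_n}^{\bY^h}.
\]
\end{lemma}

\begin{proof}
For $n=0$, all derivatives of $\abs\zeta^{-2}$ are $O(\abs\xi^{-2})$ on $\abs{\zeta+\xi}\leq2$. Hence $\abs{\phi_h}\leq C2^{-2j_0}\rho$. For the induction step, note that $\bY^{h'}=\bY^h[e,m]$, and that this profile agrees with $\bY^h$ above level $j$. If $j'=j$, apply Proposition~\ref{prop:interaction}. If $j'<j$, the multiplier in \eqref{eq:recursion} is supported where $\theta_j=1$, so $u$ may be replaced by $\theta_j(D)u$. Apply Proposition~\ref{prop:interaction}, and then Proposition~\ref{prop:descent} with $a=\theta$ or $a=\abs\zeta^{-2}(\theta-\theta_{-1})$.
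\end{proof}

\begin{lemma}[Conservation of cluster momenta]\label{lem:support}
Let $h$ be complete of length $n$, with $\phi_h\neq0$. If $k>j_*$ and $F=Y_k^h$ is nonempty, then $\abs{P_F\xi}\leq4n2^k$.
\end{lemma}

\begin{proof}
If $k>j_0$, then $\abs\xi<2^k$. Otherwise let $t_0\geq1$ be the first index with $j_{t_0}<k$. The Fourier support of the initial function lies in $\abs{P_F(\zeta+\xi)}\leq2$. We follow this bound through the first $t_0$ steps.

If $m_t\geq k$, then $F\subseteq X_{e_t}$. The factor $U$ is then invariant under translations parallel to $F$, and the bound is unchanged. If $m_t<k$, then $m_t<j_{t-1}$, and multiplication by $U$ increases the bound by at most $2^{m_t+2}\leq2^{k+1}$. Fourier multipliers do not enlarge the support. An antisymmetrizer at a step $t<t_0$ belongs to a flat containing $F$, because $j_t\geq k$. Its permutations satisfy $P_F\pi=P_F$, so it also preserves the bound.

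The function $u$ at step $t_0$ therefore has Fourier support in $\abs{P_F(\zeta+\xi)}\leq2+n2^{k+1}$. The multiplier at that step commutes with $\mathcal A_Y$ and is supported in $\abs\zeta\leq2^k$. Since $\phi_h\neq0$, these two sets meet. Thus $\abs{P_F\xi}\leq2+n2^{k+1}+2^k\leq4n2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packet}]
Choose $j_*$ so that $C_0\abs\cE2^{1-j_*}\leq1/2$. We use the elementary bounds
\begin{equation}\label{eq:geometric}
\sum_{j>j_*}\sum_{m=0}^j2^{m-2j}\leq2^{1-j_*},\qquad\sum_{j\geq m}2^{m-2j}\leq2^{1-m}.
\end{equation}

\emph{Step 1. The expansion.} Put $\mathcal L(h)=\int\psi(V-E)\phi_h$ for open $h$, and $\mathcal L(h)=\int\psi\phi_h$ for complete $h$. By Lemma~\ref{lem:size}, the functions $\phi_h$ and $u$ in \eqref{eq:recursion} belong to $L^2$. If $v\in L^2$ and $\widehat v$ vanishes near the origin, the eigenvalue equation gives
\[
\int\psi v=\int\psi\,(V-E)\bigl(-2\abs D^{-2}v\bigr).
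\]
Hence the integral on the left of \eqref{eq:packet} is the value of $\mathcal L$ at the empty history. The cutoffs in \eqref{eq:recursion} are radial and sum to $1$. Moreover, $\int\psi\mathcal A_Yv=\int\psi v$ for all $v\in L^2$, by antisymmetry. Thus $\mathcal L(h)=\sum_{h'}\mathcal L(h')$ for every open $h$, the finite sum being over its one-step extensions.

By Lemma~\ref{lem:size} and \eqref{eq:geometric}, the open histories of length $n$ contribute at most $C_02^{-n}\norm[L^2]{(V-E)\psi}\norm[L^2]\rho$. This tends to zero. The left side of \eqref{eq:packet} is therefore at most $\Sigma\int\rho\abs\psi$, where
\[
\Sigma=\sum_{\substack{h\text{ complete}\\\phi_h\neq0}}C_0^{n+1}\prod_{t=1}^n2^{m_t-2j_{t-1}}\cdot2^{-\sum_{k>j_*}\delta(Y_k^h)}.
\]
Since $\abs\psi$ is invariant under $\Gamma$, it remains to prove $\Sigma\leq CM(\xi)$.

\emph{Step 2. The chain of a history.} List the steps with $m_t>j_*$ in order of decreasing $m_t$, breaking ties by $t$. Select a step if $X_{e_t}$ strictly reduces the intersection of the sets listed before it. Denote the selected steps by $t_1,\dots,t_r$, and put
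\[
\mu_l=m_{t_l},\qquad F_0=X,\qquad F_l=F_{l-1}\cap X_{e_{t_l}},\qquad\Delta_l=\delta(F_l)-\delta(F_{l-1})>0.
\]
Then $r\leq N+1$ and $\rk F_l=l$, except that $F_r$ may be empty. For $k>j_*$ we have $Y_k^h=F_l$, where $l$ is the number of indices $l'$ with $\mu_{l'}\geq k$. Consequently,
\[
\sum_{k>j_*}\delta(Y_k^h)=\sum_{l=1}^r(\mu_l-j_*)\Delta_l.
\]
Lemma~\ref{lem:support}, applied with $k=\mu_l+1$ and with $k=j_*+1$, gives
\begin{equation}\label{eq:constraints}
\jb{P_{F_{l-1}}\xi}\leq9n2^{\mu_l}\quad(1\leq l\leq r),\qquad
\jb{P_{F_r}\xi}\leq9n2^{j_*}\quad\text{if }F_r\neq\varnothing.
\end{equation}

\emph{Step 3. Summation.} Fix $n$, the collisions $e_1,\dots,e_n$, and the tuple $(t_1,\dots,t_r)$. There are at most $\abs\cE^n(n+1)^{N+1}$ choices for a given $n$, and each determines the $F_l$. For an unselected step, sum over $(m_t,j_{t-1})$ using the first bound in \eqref{eq:geometric}. For a selected step, sum over $j_{t_l-1}$ using the second bound, and then over $\mu_l$ subject to \eqref{eq:constraints}. The resulting contribution to $\Sigma$ is at most
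\begin{equation}\label{eq:chainterm}
Cn^CC_0^n2^{(1-j_*)n}\prod_{l=1}^r\jb{P_{F_{l-1}}\xi}^{-1-\Delta_l},
\end{equation}
where $C$ may now depend on $j_*$.

Extend the nonempty $F_l$ to a flag. If $F_l\neq\varnothing$, then $1+\Delta_l=4+d(F_l)-d(F_{l-1})$, which is the exponent in \eqref{eq:M}. If $F_r\neq\varnothing$, the remaining factors of the flag are at least $cn^{-C}$ by \eqref{eq:constraints}. If $F_r=\varnothing$, the remaining factors have product at least $\jb{P_{F_{r-1}}\xi}^{-4N-d_*}$, and $1+\Delta_r\geq4N+d_*$. In both cases the product in \eqref{eq:chainterm} is at most $Cn^CM(\xi)$. Hence
\[
\Sigma\leq CM(\xi)\sum_{n\geq1}n^C2^{-n}\leq CM(\xi).\qedhere
\]
\end{proof}

\section{Proofs of the eigenfunction theorems}\label{sec:eigenfunction}

The wave-packet estimate gives the momentum-space bound at once. We then estimate $M$ on the sets $S_\bn$, where flags can be replaced by pairings.

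\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
Regard the integral on the left of \eqref{eq:packet} as a function of $x^0$. Its Fourier transform is $(2\pi)^{3N/2}\theta(\zeta)\widehat\psi(\xi+\zeta)$. By \eqref{eq:packet} and Young's inequality, its $L^{p_*}$ norm is at most $CM(\xi)\norm[L^{p_*}]\psi$. The Hausdorff--Young inequality proves the theorem for $p\geq2$. The case $p<2$ follows from $p=2$ by H\"older's inequality.
\end{proof}

\begin{lemma}[Reduction to pairings]\label{lem:shell}
Let $1\leq p\leq\infty$. For each $\bn\in\mathbb N_0^N$ there are a pairing $\cP$ and $\bn'\in\cN_\cP$ such that $\max_i\abs{n_i-n_i'}\leq2+\log_2N$ and
\[
\norm[L^p(S_\bn)]M\leq C\prod_{B\in\cP}2^{-(\kappa+d(B))n_B'}.
\]
\end{lemma}

\begin{proof}
It suffices to treat the term of \eqref{eq:M} with the largest norm. For its flag, set $\lambda_l=\inf_{S_\bn}\jb{P_{F_{l-1}}\xi}$, so that $\lambda_1\geq\dots\geq\lambda_N\geq1$. The vectors $\zeta_l=(P_{F_{l-1}}-P_{F_l})\xi$ are orthogonal three-dimensional coordinates, and $\jb{P_{F_{l-1}}\xi}\geq\max\{\lambda_l,\jb{\zeta_l}\}$ on $S_\bn$. Integration in each $\zeta_l$ bounds the norm of the term by
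\begin{equation}\label{eq:layer}
C\prod_{l=1}^N\lambda_l^{-\kappa-d(F_l)+d(F_{l-1})}
=C\exp\Bigl(-\int_1^\infty\bigl(\kappa\rk F(s)+d(F(s))\bigr)\frac{\dd s}s\Bigr),
\end{equation}
where $F(s)=F_l$ and $l$ is the number of indices $l'$ with $\lambda_{l'}>s$.

Put $T(s)=\{i\mid2^{n_i}>8Ns\}$. Call a free cluster $A$ of $F(s)$ \emph{fast at $s$} if $A\subseteq T(s)$. By the definition of $F(s)$, some $\xi\in S_\bn$ satisfies $\abs{P_{F(s)}\xi}\leq2s$. Let $A$ be fast at $s$, and let $i\in A$ have the largest $n_i$. Then
\[
\abs{\xi_i}\geq\tfrac78\,2^{n_i},\qquad\Bigl|\sum_{j\in A}\xi_j\Bigr|\leq2\sqrt N\,s<\tfrac14\,2^{n_i}.
\]
Hence some $j\in A\setminus\{i\}$ has $\abs{\xi_j}\geq2^{n_i-1}/N$. Every fast cluster thus contains a pair $\{i,j\}$ with $\abs{n_i-n_j}\leq2+\log_2N$.

Any two clusters occurring in the flag are nested or disjoint. Among the clusters that are fast at some $s$, those minimal under inclusion are therefore disjoint. Choose one such pair in each minimal cluster, and add singletons to obtain a pairing $\cP$. Every fast cluster $A$ then contains a pair $B\in\cP$, and $d(B)\leq d(A)$.

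Fix $s$. A cluster $A$ contributes $\kappa\abs A-(\kappa-d(A))$ to $\kappa\rk F(s)+d(F(s))$ if it is fast at $s$. Otherwise it contributes at least $\kappa\abs{A\cap T(s)}$. Since $\kappa-d(B)\geq0$ for every pair $B$,
\begin{align*}
\kappa\rk F(s)+d(F(s))
&\geq\kappa\abs{T(s)}-\sum_{A\text{ fast at }s}(\kappa-d(A))\\
&\geq\kappa\abs{T(s)}-\sum_{\substack{B\in\cP,\ \abs B=2\\B\subseteq T(s)}}(\kappa-d(B))
\geq\sum_{\substack{B\in\cP\\B\subseteq T(s)}}(\kappa+d(B)).
\end{align*}
Set $n_B'=\min_{i\in B}n_i$. Then $B\subseteq T(s)$ exactly when $s<2^{n_B'}/(8N)$. Substitution into \eqref{eq:layer} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\bn\mapsto(\cP,\bn')$ in Lemma~\ref{lem:shell} has bounded multiplicity, and $w_\bn\leq Cw_{\bn'}$. Taking the $\ell^p$ norm over $\bn$ gives
\begin{equation}\label{eq:wM}
\norm[L^p]{wM}\leq C[w]_p.
\end{equation}
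Both $w$ and $M$ vary by a bounded factor on unit balls. Cover $X$ by unit balls with bounded overlap and apply Theorem~\ref{thm:majorant} on each. This gives $\norm[L^p]{w\widehat\psi}\leq C\norm[L^p]{wM}\norm[L^{p_*}]\psi$, and \eqref{eq:main} follows. The necessity of $[w]_p<\infty$ is a consequence of Theorem~\ref{thm:sharp}, which we prove next.
\end{proof}

\section{Proof of the sharpness result}\label{sec:sharpness}

We first compute the momentum tail produced by simultaneous disjoint collisions. We then construct a ground state for which the leading coefficient is nonzero for every pairing. For a function $f$ on $\R^3$, write
\[
Jf(\eta)=\int_{\R^3}\frac{f(q)}{\abs{\eta-q}^2}\dd q.
\]

\begin{lemma}[Riesz potential]\label{lem:riesz}
Let $d\in\{0,1\}$ and $\abs{f(q)}\leq\jb q^{-b}$. If $d=1$ and $b>3$, assume that $\int f=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $2\leq b\leq7/2+d$, then $\abs{Jf(\eta)}\leq C\jb\eta^{3/2-b}$.
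\item If $b=4+d$ and $\abs\eta\geq1$, then
\[
\Bigl|Jf(\eta)-2^d\abs\eta^{-2-2d}\int(\eta\cdot q)^df(q)\dd q\Bigr|\leq C\abs\eta^{3/2-b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Jf$ is bounded, so let $\abs\eta\geq1$. The region $\abs q>\abs\eta/2$ contributes $O(\abs\eta^{1-b})$. On its complement, retain the first $t\in\{0,1,2\}$ terms of the expansion
\[
\abs{\eta-q}^{-2}=\abs\eta^{-2}+2\abs\eta^{-4}\eta\cdot q+\cdots.
\]
The remainder is $O(\abs\eta^{-2-t}\abs q^t)$. It contributes $O(\abs\eta^{3/2-b})$ if $b\leq7/2+t$. If $t\geq1$ and $b>2+t$, the retained terms may be integrated over all of $\R^3$ with error $O(\abs\eta^{1-b})$. For (i), take $t=0$ if $b\leq7/2$ and $t=1$ otherwise. For (ii), take $t=d+1$.
\end{proof}

Fix a pairing $\cP$ and write $d_B=d(B)$. To each singleton $B=\{i\}$ assign its own nucleus, located at a point $a_i$, and put $z_B=x_i-a_i$. For a pair $B=\{i,j\}$ with $i<j$, put $z_B=(x_i-x_j)/\sqrt2$. The $z_B$ form part of an orthonormal affine coordinate system. Let $c_B\abs{z_B}^{-1}$ be the corresponding terms of $V$. Let $\Omega$ be an open set that meets no $X_e$ other than the sets $\{z_B=0\}$. For $\chi\in C_c^\infty(\Omega)$ and $\eta=(\eta_B)_{B\in\cP}$, define
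\[
f_\chi(\eta)=\int\chi(x)\psi(x)e^{-i\eta\cdot z}\dd x,\qquad Q(\eta)=\prod_{B\in\cP}\jb{\eta_B}^{-4-d_B}.
\]
Let $\xi(\eta)\in X$ have components $\xi_i=\eta_B$ for singletons and $\xi_i=-\xi_j=\eta_B/\sqrt2$ for pairs. The map $\eta\mapsto\xi(\eta)$ is isometric, and
\begin{equation}\label{eq:localize}
\abs{f_\chi(\eta)}\leq\bigl(\abs{\widehat\chi}*\abs{\widehat\psi}\bigr)(\xi(\eta)).
\end{equation}

\begin{lemma}[Simultaneous cusps]\label{lem:cusps}
Let $\psi$ be an $\cI$-eigenfunction, with arbitrary real coefficients $c_e$. Then
\begin{equation}\label{eq:localbound}
\abs{f_\chi(\eta)}\leq C_\chi Q(\eta)\norm[L^2]\psi,
\end{equation}
uniformly for bounded $c_e$ and $E$. Moreover, as $\min_B\abs{\eta_B}\to\infty$,
\begin{equation}\label{eq:asymptotic}
f_\chi(\eta)\prod_B\abs{\eta_B}^{4+d_B}=\prod_B\Bigl(-\frac{2^{d_B}c_B}{\pi^2}\Bigr)\,\mathcal T_\chi(\psi,v)+o(1),
\end{equation}
where $v_B=\eta_B/\abs{\eta_B}$ and $\mathcal T_\chi(\psi,v)=\int\prod_B(v_B\cdot q_B)^{d_B}f_\chi(q)\dd q$.
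\end{lemma}

\begin{proof}
Normalize $\norm[L^2]\psi=1$. Multiply the eigenvalue equation by $\chi$ and use $\chi\Delta\psi=\Delta(\chi\psi)-2\operatorname{div}(\psi\nabla\chi)+\psi\Delta\chi$. Taking Fourier transforms gives
\begin{equation}\label{eq:localequation}
\abs\eta^2f_\chi=-\sum_B\frac{c_B}{\pi^2}J_Bf_\chi+\mathcal R_\chi,\qquad
\abs{\mathcal R_\chi}\leq C\jb\eta\sum_{\chi'}\abs{f_{\chi'}}.
\end{equation}
Here $J_B$ acts in the variable $\eta_B$. The functions $\chi'\in C_c^\infty(\Omega)$ are $\chi$, its derivatives of order at most two, and the products $\chi\abs{r_e}^{-1}$ for the remaining collisions.

If $d_B=1$, the function $\psi$ vanishes on $\{z_B=0\}$; it is continuous by \eqref{eq:main} with $w=1$ and $p=1$. Fourier inversion then gives $\int f_\chi\dd\eta_B=0$ whenever this integral converges absolutely. Lemma~\ref{lem:riesz} therefore applies to $J_B$ with $d=d_B$.

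\emph{Step 1. The bound.} We say that the exponents $(b_B)$ \emph{hold} if $\abs{f_\chi}\leq C_\chi\prod_B\jb{\eta_B}^{-b_B}$ for every $\chi\in C_c^\infty(\Omega)$. Estimate \eqref{eq:wM} with $p=\infty$ gives $M\leq C\prod_i\jb{\xi_i}^{-2}$. By \eqref{eq:localize} and Theorem~\ref{thm:majorant} with $p=1$, the exponents $b_B=2$ hold.

Suppose that exponents with $2\leq b_B\leq7/2+d_B$ hold. Then \eqref{eq:localequation} and Lemma~\ref{lem:riesz}(i) improve the bound by a factor $\jb\eta^{-1/2}$. Any one exponent can thus be raised by $1/2$. After finitely many steps we reach $b_B=7/2+d_B$ for all $B$.

For $\cJ\subseteq\cP$, let $b^\cJ_B=4+d_B$ if $B\in\cJ$, and $b^\cJ_B=7/2+d_B$ otherwise. We show by induction on $\abs\cJ$ that the exponents $b^\cJ$ hold. For the term $J_Bf_\chi$ with $B\in\cJ$, use the exponents $b^{\cJ\setminus\{B\}}$; Lemma~\ref{lem:riesz}(i) gives the factor $\jb{\eta_B}^{-2-d_B}$. For every other term, use $b^{\cJ\setminus\{B_0\}}$ with any $B_0\in\cJ$, at a cost of at most $\jb\eta^{3/2}\jb{\eta_{B_0}}^{1/2}$. The right side of \eqref{eq:localequation} is then $O(\jb\eta^2\prod_B\jb{\eta_B}^{-b^\cJ_B})$, as required. The case $\cJ=\cP$ is \eqref{eq:localbound}. All constants used are uniform for bounded $c_e$ and $E$.

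\emph{Step 2. The asymptotics.} Define an operator in the variable $\eta_B$ by
\[
\Lambda_Bf(\eta_B)=-\frac{2^{d_B}c_B}{\pi^2}\abs{\eta_B}^{-4-2d_B}\int(\eta_B\cdot q)^{d_B}f(q)\dd q,
\]
and put $\Lambda_\cJ=\prod_{B\in\cJ}\Lambda_B$. By \eqref{eq:localbound}, $\abs{\Lambda_\cJ f_\chi}\leq CQ$ when $\abs{\eta_B}\geq1$ for $B\in\cJ$. We prove by induction on $\abs\cJ$ that
\[
f_\chi-\Lambda_\cJ f_\chi=o(Q)\quad\text{as }\min_{B\in\cJ}\abs{\eta_B}\to\infty,\text{ with the other variables fixed}.
\]
For $\cJ=\varnothing$ the difference is zero. Otherwise \eqref{eq:localequation}, \eqref{eq:localbound} and Lemma~\ref{lem:riesz} give
\[
\abs\eta^2f_\chi=\sum_{B\in\cJ}\abs{\eta_B}^2\Lambda_Bf_\chi+O(\abs\eta^{3/2}Q).
\]
Apply the induction hypothesis for $\cJ\setminus\{B\}$ under the integral defining $\Lambda_B$. Dominated convergence, with majorant $C\jb q^{-4}$, yields $\Lambda_Bf_\chi=\Lambda_\cJ f_\chi+o(Q)$. Since $\sum_{B\in\cJ}\abs{\eta_B}^2/\abs\eta^2\to1$, the induction is complete. The case $\cJ=\cP$ is \eqref{eq:asymptotic}.
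\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1. Noninteracting electrons.} A one-electron operator $H^{(1)}$ of the form \eqref{eq:H} has infinitely many eigenvalues $E_1\leq E_2\leq\dots<0$ below its essential spectrum $[0,\infty)$. Its eigenfunctions are analytic on the connected set $\mathcal O\subset\R^3$ obtained by removing the nuclei. We first arrange that $E_1<\dots<E_{N+1}$.

Start from hydrogen and fix $n>N$ with $E_n<E_{n+1}$. If two of the first $n$ eigenvalues coincide, take real orthonormal eigenfunctions $\varphi,\widetilde\varphi$ for this eigenvalue. By analyticity $\varphi\widetilde\varphi\not\equiv0$, so its Newton potential is nonzero at some $R\in\mathcal O$. The compression of $\abs{x-R}^{-1}$ to the eigenspace is then not scalar. By first-order perturbation theory \cite[Chapter~VII]{KatoBook}, an additional nucleus of small charge at $R$ splits this eigenvalue. It also preserves the existing gaps among $E_1,\dots,E_{n+1}$. Finitely many such steps suffice.

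Let $\varphi_1,\dots,\varphi_N$ be the first real normalized eigenfunctions of the resulting operator, and set
\[
\Phi(x)=\prod_{I\in\cI}\det\bigl(\varphi_m(x_i)\bigr)_{1\leq m\leq\abs I,\ i\in I}.
\]
On the $\Gamma$-antisymmetric functions, $\Phi$ is the ground state of $H_0=\sum_iH^{(1)}_{x_i}$. Its eigenvalue is simple and isolated.

\emph{Step 2. Collision points.} For a pairing $\cP$, points $y_B\in\mathcal O$ and vectors $v_B\in\R^3$, let
\[
G_\cP(y,v)=\Bigl(\prod_{B\in\cP}(v_B\cdot\nabla_{z_B})^{d_B}\Phi\Bigr)\Big|_{x_i=y_B\ (i\in B)}.
\]
Up to a nonzero constant, $G_\cP$ is a product of one determinant for each block $I$. The columns of that determinant are given by linear functionals on the span of $\varphi_1,\dots,\varphi_{\abs I}$. A part with $\abs{B\cap I}=1$ contributes $\varphi\mapsto\varphi(y_B)$. A part with $\abs{B\cap I}=2$ contributes this functional and $\varphi\mapsto v_B\cdot\nabla\varphi(y_B)$.

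No such determinant vanishes identically. Indeed, choose the functionals part by part, working each time on the common kernel of those already chosen. On a nonzero space some evaluation is nonzero. If the space contains linearly independent $\varphi,\widetilde\varphi$, then $\varphi\nabla\widetilde\varphi-\widetilde\varphi\nabla\varphi\not\equiv0$ by analyticity. Some evaluation and a directional derivative at the same point are then independent.

It follows that the analytic function $G_\cP$ is nonzero on an open dense set. As there are finitely many pairings, we can choose distinct $a_1,\dots,a_N\in\mathcal O$ so that no $G_\cP$ becomes identically zero when $y_{\{i\}}=a_i$ for all its singletons. For each $\cP$, choose unit vectors $v_B$ and the remaining points $y_B$ with $G_\cP(y,v)\neq0$. We take these points distinct from each other and from all $a_i$.

Regard $a_1,\dots,a_N$ as positions of further nuclei. The configuration just chosen for $\cP$ lies on no collision set other than the sets $\{z_B=0\}$. Let $\Omega$ be a small ball around it, and let $0\leq\chi\in C_c^\infty(\Omega)$ be positive at its center. The function $\Phi$ is smooth on $\Omega$ and vanishes on $\{z_B=0\}$ whenever $d_B=1$. By Fourier inversion, $\mathcal T_\chi(\Phi,v)$ is a nonzero multiple of the integral of $\chi G_\cP(\cdot,v)$ over the flat $\{z=0\}$. If that flat is a point, the integral means evaluation. Hence $\mathcal T_\chi(\Phi,v)\neq0$ when $\Omega$ is small.

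\emph{Step 3. Turning on the interactions.} Set
\[
H_\varepsilon=H_0+\varepsilon\Bigl(\sum_{i<j}\frac1{\abs{x_i-x_j}}-\sum_{i,l=1}^N\frac1{\abs{x_i-a_l}}\Bigr).
\]
The perturbation is $H_0$-bounded and invariant under $\Gamma$. For small $\varepsilon>0$, the lowest eigenvalue of $H_\varepsilon$ on the antisymmetric functions is therefore simple and isolated. It converges as $\varepsilon\to0$, and its eigenfunction $\psi_\varepsilon$ may be chosen so that $\psi_\varepsilon\to\Phi$ in $L^2$ \cite[Chapter~VII]{KatoBook}. The corresponding functions $f_\chi$ converge pointwise. The uniform bound \eqref{eq:localbound} and dominated convergence give $\mathcal T_\chi(\psi_\varepsilon,v)\to\mathcal T_\chi(\Phi,v)$. Fix $\varepsilon>0$ so that $\mathcal T_\chi(\psi_\varepsilon,v)\neq0$ for every pairing.

\emph{Step 4. The lower bound.} All $c_B$ are now nonzero. By \eqref{eq:asymptotic} there is an integer $n_*$ such that
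\[
\abs{f_\chi(\eta)}\geq c\prod_B\abs{\eta_B}^{-4-d_B}
\]
whenever $\abs{\eta_B}\geq2^{n_*}$ and $\eta_B/\abs{\eta_B}$ lies in a fixed neighborhood of $v_B$ for all $B$. For $\bn\in\cN_\cP$, consider the part of this region where $2^{n_B+n_*}\leq\abs{\eta_B}<2^{n_B+n_*+1}$. These sets are disjoint and have volume comparable to $\prod_B2^{3n_B}$. On each of them $w(\xi(\eta))\geq cw_\bn$. The $L^p$ norm of $w(\xi(\eta))f_\chi(\eta)$ is thus at least a constant times the term of \eqref{eq:criterion} indexed by $\cP$.

On the other hand, \eqref{eq:localize} and \eqref{eq:moderate} give
\[
w(\xi(\eta))\abs{f_\chi(\eta)}\leq C\int\jb{\xi(\eta)-\zeta}^{-3N-1}w(\zeta)\abs{\widehat{\psi_\varepsilon}(\zeta)}\dd\zeta.
\]
The kernel has bounded integrals in $\eta$ and in $\zeta$. By Schur's test, the $L^p$ norm of the left side is at most $C\norm[L^p]{w\widehat{\psi_\varepsilon}}$. Summing over $\cP$, we obtain $[w]_p\leq C\norm[L^p]{w\widehat{\psi_\varepsilon}}$.

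Finally, put $\psi_*(x)=\psi_\varepsilon(x/\varepsilon)$. This dilation turns $\varepsilon^{-2}H_\varepsilon$ into a Hamiltonian of the form \eqref{eq:H}, and it changes a mixed weight by a bounded factor. The Combes--Thomas argument \cite{CombesThomas1973} gives $e^{a\jb x}\psi_*\in L^2$ for small $a>0$. It applies because the eigenvalue is simple and isolated, and multiplication by $e^{a\jb x}$ preserves antisymmetry. Hence $\psi_*\in L^1$, which completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For each electron number and spin configuration, the quantity $[w]_p$ describes exactly the mixed spectral Barron and Fourier--Lebesgue regularity shared by all Coulombic eigenfunctions. The upper bound comes from a majorant built on nested collisions. In mixed norms only disjoint two-particle collisions matter, and one molecular ground state realizes all of them.

Our optimality statement allows the nuclei to vary. When the nuclei are few, for instance in an atom, several fast electrons may have to share a nucleus, and Theorem~\ref{thm:majorant} gives additional decay. We have not shown that every flag in \eqref{eq:M} is needed. Determining the admissible weights for a fixed atom remains open. It would also be of interest to find the analogue of $M$ for the Jastrow quotients of \cite{Ehrlacher2026,MingYuJastrow}.

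\appendix

\section{Evaluation of the criterion}\label{app:weights}

This appendix derives the two corollaries of Section~\ref{sec:setting} from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
If each $\jb{\xi_i}$ changes by a factor of at most two, so does each $\tau_k$. Hence $w=\prod_kf(\tau_k)$ is a mixed weight. For $p=1$ we have $\kappa=1$. A pair with $d(B)=1$ then contributes to \eqref{eq:criterion} the same factor as two singletons with equal indices. It suffices to consider pairings in which each part meets each block at most once.

For such a pairing and $\bn\in\cN_\cP$, the value of $\tau_k$ on $S_\bn$ is at most twice the $k$th largest of the numbers $2^{n_B}$. Since $f\geq1$ is nondecreasing and doubling,
\begin{equation}\label{eq:orderedbound}
w_\bn\prod_B2^{-n_B}\leq C\prod_B2^{-n_B}f(2^{n_B}).
\end{equation}
Thus $\sum_n2^{-n}f(2^n)<\infty$ implies $[w]_1<\infty$. The converse follows from the pairing into singletons and $\bn=(n,0,\dots,0)$. The series converges exactly when $\int_1^\infty f(t)t^{-2}\dd t$ does.

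For $f(t)=t$, the right side of \eqref{eq:orderedbound} is bounded. Lemma~\ref{lem:shell} then gives $\sup_\bn\int_{S_\bn}wM<\infty$. A fixed neighborhood of $S_\bn$ meets boundedly many sets $S_{\bn'}$, so Theorem~\ref{thm:majorant} yields \eqref{eq:endpoint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Put $a_B=\sum_{i\in B}a_i$. For $\bn\in\cN_\cP$ we have $w_\bn\leq C\prod_B2^{(s+a_B)n_B}$. The two sides are comparable when at most one $n_B$ is nonzero. Every singleton and every pair occurs in some pairing. Therefore $[w]_p<\infty$ if and only if $s+a_B<\kappa+d(B)$ for all such $B$, with equality allowed when $p=\infty$.

For $w=\prod_{i\in I}\jb{\xi_i}^\alpha$ and $p=1$, the term of $\cP$ in \eqref{eq:criterion} is comparable to a product of geometric series. The series for a part $B$ is comparable to $(1-\alpha)^{-1}$ if $B$ meets $I$, and to $1$ otherwise. At most $\abs I$ parts meet $I$, and the pairing into singletons attains this number.
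\end{proof}

\end{document}
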